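\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{idea}{Main idea}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem_intro}{Theorem}

\DeclareMathOperator{\denssup}{\overline{dens}}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Com}{\mathcal{C}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Necessary and sufficient conditions for\\ common upper frequent hypercyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mestiri gave a sufficient condition, of Birkhoff type, for a continuous family of operators to have a residual set of common upper frequently hypercyclic vectors. We replace it by conditions which are necessary and sufficient. For a large class of weighted shifts and their products, including the multiples of the backward shift, we then determine all the sets of parameters which admit a common upper frequently hypercyclic vector. Existence and residuality turn out to be different: for a suitable compact set of multiples of the backward shift, these vectors form a dense meagre set.
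\end{abstract}

\section{Introduction}

A vector is \textit{hypercyclic} for an operator $T$ on a separable Fr\'echet space $X$ when its orbit is dense. By the Birkhoff theorem such vectors form a dense $G_\delta$-set as soon as there is one. Uncountably many operators may still share a hypercyclic vector, as Abakumov and Gordon \cite{AG} proved for the multiples $\lambda B$, $\lambda>1$, of the backward shift. For continuous families indexed by a $\sigma$-compact space, Shkarin \cite{Sh10} found a transitivity condition which is \emph{equivalent} to the residuality of the set of common hypercyclic vectors.

We study the same problem for a stronger notion, also due to Shkarin \cite{Sh09}. A vector $x$ is \textit{upper frequently hypercyclic} for $T$, written $x\in\mathcal{U}FHC(T)$, if $\{n\geq 0\mid T^nx\in V\}$ has positive upper density for every non-empty open set $V$. The set $\mathcal{U}FHC(T)$ is empty or residual (Bayart and Ruzsa \cite{BR}), and Bonilla and Grosse-Erdmann \cite{BGE} characterized the second case by a Birkhoff-type condition.

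Throughout, $\Lambda$ is a $\sigma$-compact metric space and $(T(\lambda))_{\lambda\in\Lambda}$ is a \textit{continuous} family of operators on $X$, meaning that each map $\lambda\mapsto T(\lambda)x$ is continuous. We put
\[
N_\lambda(x,V):=\{n\geq0\mid T^n(\lambda)x\in V\},\qquad
D_n(\lambda,x,V):=\frac{\#(N_\lambda(x,V)\cap[0,n])}{n+1},
\]
so that $\denssup N_\lambda(x,V)=\limsup_n D_n(\lambda,x,V)$. For $A\subset\Lambda$ we write
\[
\Com(A):=\bigcap_{\lambda\in A}\mathcal{U}FHC(T(\lambda)).
\]
Call a compact set $K\subset\Lambda$ \textit{$V$-uniform} if there is $\delta>0$ such that, for every non-empty open set $U\subset X$ and every $M\in\N$,
\[
\exists\, x\in U,\ \forall\,\lambda\in K,\ \exists\, n\geq M,\quad D_n(\lambda,x,V)>\delta .
\]
In these terms the basic result of the subject reads as follows.

\begin{theorem_intro}[Mestiri \cite{M}]
If all compact subsets of $\Lambda$ are $V$-uniform for all non-empty open sets $V$, then $\Com(\Lambda)$ is residual.
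\end{theorem_intro}

Unlike the theorems of Shkarin and of Bonilla and Grosse-Erdmann, this is only an implication, and we will see that its converse is false. Our first result gives the exact condition. We say that the family has \textit{vanishing orbits} if $\Lambda$ is a countable union of compact sets $K$ for which the subspace
\[
X_0(K):=\Big\{x\in X\ \Big|\ \sup_{\lambda\in K}\|T^n(\lambda)x\|\to0\Big\}
\]
is dense, where $\|\cdot\|$ is an $F$-norm defining the topology. This property is contained in hypothesis (iv) of Mestiri's criterion \cite[Theorem 7]{M}, and it is automatic for unilateral weighted shifts. Recall that a set is \textit{analytic} if it is a continuous image of a Polish space. All Borel subsets of $\Lambda$, and in particular $\Lambda$ itself, are analytic.

\begin{theorem}\label{thm:main}
Suppose that $(T(\lambda))_{\lambda\in\Lambda}$ has vanishing orbits and let $A\subset\Lambda$ be analytic. The following assertions are equivalent:
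\begin{itemize}
\item[\textnormal{(i)}] $\Com(A)$ is residual;
\item[\textnormal{(ii)}] $\Com(A)$ is not meagre;
\item[\textnormal{(iii)}] for every non-empty open set $V$, the set $A$ is covered by countably many $V$-uniform compact sets;
\item[\textnormal{(iv)}] for every non-empty open set $V$, the set $A$ is covered by countably many compact sets $K$, each of which admits a vector $x$ with $\inf_{\lambda\in K}\denssup N_\lambda(x,V)>0$.
\end{itemize}
The implication \textnormal{(iii)}$\Rightarrow$\textnormal{(i)} holds for every continuous family.
\end{theorem}

Without vanishing orbits, (i) does not imply (iii) (Example \ref{ex:cube}). There is nevertheless an equivalence valid for \emph{every} continuous family, in which one localizes in $\Lambda\times X$ instead of $\Lambda$ (Theorem \ref{thm:general}).

We next turn from residuality to existence. The test case is the family $(\lambda B)_{\lambda\in A}$ with $A\subset(1,\infty)$. It always has a common hypercyclic vector. By Charpentier, Ernst, Mestiri and Mouze \cite{ChEMM}, it has a common frequently hypercyclic vector exactly when $A$ is countable and relatively compact in $(1,\infty)$. For upper frequent hypercyclicity, intervals are excluded by \cite{Mth}. The closest work is that of Costa, Ernst, Mestiri and Mouze \cite{CoEMM}. They observe that some uncountable sets $A$ are possible. They also prove non-existence results for shifts indexed by sets of positive finite $s$-dimensional Hausdorff measure, which exclude the ternary Cantor set and show that the logarithmic growth allowed in \cite{M} is critical on intervals. We obtain the complete answer, in any dimension.

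Call $E\subset\mathbb{R}^d$ \textit{thin} if there are $c>1$ and sets $J_k$ with $\diam J_k\leq c^{-k}$, $k\geq1$, such that each point of $E$ belongs to infinitely many $J_k$.

\begin{theorem}\label{thm:rolewicz}
Let $X=l^p$, $1\leq p<\infty$, or $X=c_0$. Consider $T(\lambda)=\lambda_1B\times\dots\times\lambda_dB$ on $X^d$, and let $A$ be any subset of $(1,\infty)^d$.
\begin{itemize}
\item[\textnormal{(a)}] $\Com(A)\neq\emptyset$ if and only if $A$ is a countable union of thin sets. In this case $\Com(A)$ is dense.
\item[\textnormal{(b)}] If $A$ is covered by countably many compact thin sets, then $\Com(A)$ is residual. If $A$ is analytic and has no such cover, then $\Com(A)$ is meagre.
\end{itemize}
\end{theorem}

The two covering conditions differ even for compact sets. Hence the alternative ``empty or residual'' fails for compact families, and some common vectors cannot be found by a Baire argument in $X$.

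\begin{theorem}\label{thm:meagre}
For the family $(\lambda B)_{\lambda>1}$ on $l^p$ or $c_0$ there are compact sets $K'\subset K\subset[2,3]$ such that
\begin{itemize}
\item[\textnormal{(a)}] $\Com(K)$ is dense and meagre;
\item[\textnormal{(b)}] $\Com(K')$ is residual, although $(\lambda B)_{\lambda\in K'}$ does not satisfy the hypothesis of Mestiri's theorem.
\end{itemize}
\end{theorem}

Section 2 deals with general families. In Section 3 we prove a necessary and sufficient criterion for weighted shifts, from which Theorems \ref{thm:rolewicz} and \ref{thm:meagre} are derived in Section 4. Section 5 concerns weighted densities.

\section{The exact Birkhoff theorem for common upper frequent hypercyclicity}

We denote by $\Ball(x,r)$ the open ball for the $F$-norm. For a continuous family the maps $(\lambda,x)\mapsto T^n(\lambda)x$ are jointly continuous \cite[Chapter 11]{GP}. Hence, for $V$ open, $D_n(\cdot,\cdot,V)$ is lower semicontinuous on $\Lambda\times X$. The next lemma is the core of the proof of \cite[Theorem 1]{M}.

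\begin{lemma}\label{lem:open}
Let $K$ be compact, $V$ open, $\delta>0$ and $M\in\N$. Then the set
\[
\{x\in X\mid\forall\,\lambda\in K,\ \exists\, n\geq M,\ D_n(\lambda,x,V)>\delta\}
\]
is open. If $K$ is $V$-uniform, then $\inf_{\lambda\in K}\denssup N_\lambda(x,V)>0$ for a residual set of vectors $x$.
\end{lemma}

\begin{proof}
The complement of this set is the projection of a closed subset of $K\times X$, so it is closed by compactness of $K$. If $K$ is $V$-uniform with constant $\delta$, these open sets are dense and we intersect them over $M$.
\end{proof}

For the converse we use the Banach--Mazur game, in which two players alternately choose non-empty open sets $O_1\supset U_1\supset O_2\supset U_2\supset\cdots$ in $X$. If the second player has a strategy ensuring $\bigcap_jU_j\subset S$, then $S$ is residual \cite[Theorem 8.33]{K}. The reduction in Step 1 below is classical in the theory of coverings by closed sets; compare Solecki \cite{So}.

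\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:open}, (iii) implies (iv). It also implies (i), by letting $V$ run through a countable base. Neither step uses vanishing orbits. Clearly (i) implies (ii).

Assume (iv), let $V\supset\Ball(y,2\varepsilon)$, and apply (iv) to $\Ball(y,\varepsilon)$. After intersecting the resulting sets $K$ with those in the definition of vanishing orbits, we may assume that each $X_0(K)$ is dense. Let $x$ be the vector attached to $K$. For $u\in X_0(K)$ and $\lambda\in K$, the set $N_\lambda(x+u,V)$ contains all but finitely many elements of $N_\lambda(x,\Ball(y,\varepsilon))$. As $x+X_0(K)$ is dense, $K$ is $V$-uniform. This gives (iii).

It remains to prove that $\Com(A)$ is meagre if (iii) fails for some $V$. Choose $y$ and $\varepsilon$ with $\Ball(y,3\varepsilon)\subset V$, and put $V_1:=\Ball(y,\varepsilon)$ and $V_2:=\Ball(y,2\varepsilon)$.

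\smallskip
\textit{Step 1: localization in $\Lambda$.} Call a subset of $\Lambda$ negligible if it is covered by countably many $V$-uniform compact sets. There is a compact set $K$ such that $X_0:=X_0(K)$ is dense and $A\cap K$ is not negligible. Write $A\cap K=f(P_0)$, where $P_0$ is a complete separable metric space and $f$ is continuous. Remove from $P_0$ all open sets with negligible image, and let $P$ be the remaining closed set. By the Lindel\"of property $f(P_0\setminus P)$ is negligible. Hence $P\neq\emptyset$, and no non-empty open subset $W$ of $P$ has a negligible image. In particular, for every such $W$, the compact set $K_W:=\overline{f(W)}\subset K$ is not $V$-uniform.

\smallskip
\textit{Step 2: translation in $X$.} We claim that for every such $W$, every $u\in X_0$ and every $\delta>0$, there are $r>0$ and $M\in\N$ with
\begin{equation}\label{eq:claim}
\forall\, x\in\Ball(u,r),\ \exists\,\lambda\in K_W,\ \forall\, n\geq M,\quad D_n(\lambda,x,V_2)\leq\delta .
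\end{equation}
Since $K_W$ is not $V$-uniform and $X_0$ is dense, there are $v\in X_0$, $r>0$ and $M_0$ such that each $x'\in\Ball(v,r)$ admits $\lambda\in K_W$ with $D_n(\lambda,x',V)\leq\delta/2$ for all $n\geq M_0$. Take $N$ such that $\|T^n(\lambda)(v-u)\|<\varepsilon$ for $n\geq N$ and $\lambda\in K$. Then
\begin{equation}\label{eq:finite}
D_n(\lambda,x,V_2)\leq D_n(\lambda,x+v-u,V)+\frac{N}{n+1}\qquad(\lambda\in K),
\end{equation}
and \eqref{eq:claim} follows for all large $M$.

\smallskip
\textit{Step 3: the strategy.} Along with the moves $U_j$, the second player constructs integers $M_1<M_2<\cdots$ and non-empty open sets $W_j\subset P$, with $\overline{W_{j+1}}\subset W_j$ and $\diam W_{j+1}\leq1/j$, such that
\begin{gather}
\forall\, x\in U_j,\ \exists\,\lambda\in K_{W_j},\ \forall\, n\geq M_j,\quad D_n(\lambda,x,V_2)\leq 1/j,\label{eq:future}\\
\forall\, x\in U_{j+1},\ \forall\,\lambda\in f(W_{j+1}),\ \forall\, n\in[M_j,M_{j+1}],\quad D_n(\lambda,x,V_1)\leq 1/j.\label{eq:past}
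\end{gather}
Start with $U_1:=O_1$, $W_1:=P$ and $M_1:=1$, for which \eqref{eq:future} is trivial.

Suppose that $O_{j+1}\subset U_j$ has been played. Pick $u\in O_{j+1}\cap X_0$, and let $\mu\in K_{W_j}$ be given by \eqref{eq:future} for $x=u$. The maps $\lambda\mapsto T^n(\lambda)u$ are continuous and tend to $0$ uniformly on $K$, so they are equicontinuous on $K$. As $\mu\in\overline{f(W_j)}$, we can choose $W_{j+1}$ with the required closure and diameter and with
\[
\|T^n(\lambda)u-T^n(\mu)u\|<\varepsilon/2\qquad(n\geq0,\ \lambda\in f(W_{j+1})).
\]
Step 2, applied to $W_{j+1}$, $u$ and $\delta=1/(j+1)$, provides $r$ and $M_{j+1}>M_j$. Decrease $r$ so that $U_{j+1}:=\Ball(u,r)\subset O_{j+1}$ and so that
\[
\|T^n(\lambda)z\|<\varepsilon/2\qquad(\|z\|<r,\ \lambda\in K,\ n\leq M_{j+1}),
\]
which is possible by joint continuity and compactness. Then \eqref{eq:future} holds at rank $j+1$. Moreover, for $x\in U_{j+1}$, $\lambda\in f(W_{j+1})$ and $n\leq M_{j+1}$, the relation $T^n(\lambda)x\in V_1$ implies $T^n(\mu)u\in V_2$. By the choice of $\mu$ this gives \eqref{eq:past}.

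By completeness the sets $W_j$ have a common point. Let $\lambda\in A$ be its image under $f$. If $x\in\bigcap_jU_j$, then $D_n(\lambda,x,V_1)\to0$ by \eqref{eq:past}, so $x\notin\Com(A)$. Therefore $X\setminus\Com(A)$ is residual.
\end{proof}

We now drop the assumption on the orbits. The following example shows that the constant $\delta$ may then have to depend on the position of $x$.

\begin{example}\label{ex:cube}
Let $X=l^p$, $\Lambda=[0,1]^{\N_0}$ and $\Delta_k:=[2^k,2^{k+1})\cap\N$. For $\theta\in\Lambda$ put
\[
R_\theta x:=x+x_0\sum_{k\geq0}\theta_k\sum_{n\in\Delta_k}2^{-n}e_n,\qquad T(\theta):=R_\theta^{-1}(2B)R_\theta .
\]
Here $R_\theta^{-1}=2\,\mathrm{Id}-R_\theta$, and the family is norm continuous. We show that $\Com(\Lambda)$ is residual, but that (iii) fails for $A=\Lambda$ and $V=\{z\mid|z_0|<1\}$.

In any countable cover of $\Lambda$ by compact sets, one set $K$ has non-empty interior. It then contains all $\theta$ with certain prescribed coordinates $\theta_k$, $k<k_0$. Let $q\in\N$ and let $x$ lie in the open set $\{|x_0|>2q\}$. For $n\in\Delta_k$ we have $(T^n(\theta)x)_0=2^nx_n+x_0\theta_k$, which has modulus less than $1$ for at most one $\theta_k\in\{1/q,2/q,\dots,1\}$. So for each $k\geq k_0$ we can choose $\theta_k$ giving at most $2^k/q$ visits to $V$ during $\Delta_k$. We obtain $\theta\in K$ with $D_n(\theta,x,V)\leq3/q$ for all $n\geq q2^{k_0}$. As $q$ is arbitrary, $K$ is not $V$-uniform.

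The vectors $y=(2^{-j}v_j)_{j\geq0}$ with $v$ periodic are dense in $X$. Fix one of them, with period $s$. Fix also $\varepsilon>0$, $L\in\N$ and a power of two $q>4L/\varepsilon$. Let $G_M$ be the set of all $x$ such that every $\theta$ admits $n\geq M$ with
\[
\#\{m\leq n\mid\|(2B)^mR_\theta x-y\|<\varepsilon\}>\frac{n+1}{8qs}.
\]
It is open, as in Lemma \ref{lem:open}. Let $x$ be finitely supported with $|x_0|<L$. For large $k$, cut $\Delta_k$ into consecutive intervals $\Delta_{k,1},\dots,\Delta_{k,q}$ of equal length and put
\[
x':=x+\sum_{i=1}^q\sum_{n\in\Delta_{k,i}}2^{-n}(v_n-x_0i/q)e_n .
\]
Then $x'\to x$ as $k\to\infty$. Given $\theta$, choose $i$ with $|\theta_k-i/q|\leq1/q$, and let $m$ be a multiple of $s$ in the first half of $\Delta_{k,i}$. The $j$-th coordinate of $(2B)^mR_\theta x'-y$ has modulus at most $2^{-j}L/q$ if $j<2^k/(2q)$, and at most $2^{-j}(L+\sup|v|)$ in any case. For large $k$ this vector thus has norm less than $\varepsilon$. There are at least $2^k/(2qs)-1$ such $m$, so $x'\in G_M$, with $n=2^{k+1}-1$. Hence $\bigcap_MG_M$ is residual in $\{|x_0|<L\}$. Using countably many $y$, $\varepsilon$ and $L$, we find a residual set of $x$ such that $R_\theta x\in\mathcal{U}FHC(2B)$ for all $\theta$, that is, $x\in\Com(\Lambda)$.
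\end{example}

Let $\pi:\Lambda\times X\to X$ be the projection. We call a non-empty closed set $F\subset\Lambda\times X$ \textit{spread} if $\pi(O)$ is somewhere dense in $X$ for each non-empty relatively open $O\subset F$.

\begin{theorem}\label{thm:general}
For an arbitrary continuous family, the following assertions are equivalent:
\begin{itemize}
\item[\textnormal{(i)}] $\Com(\Lambda)$ is residual;
\item[\textnormal{(ii)}] for every non-empty open $V\subset X$, every compact $K\subset\Lambda$ and every spread set $F\subset K\times X$, there are $\delta>0$ and a non-empty relatively open $O\subset F$ such that, for every non-empty relatively open $U\subset O$ and every $M\in\N$,
\[
\exists\,(\lambda,x)\in U,\ \exists\, n\geq M,\quad D_n(\lambda,x,V)>\delta .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). As $F$ is spread, $\pi$ pulls back dense open subsets of $X$ to dense open subsets of the Polish space $F$. Hence $\denssup N_\lambda(x,V)>0$ on a residual subset of $F$. For some $\delta>0$, the set where this upper density exceeds $\delta$ is then non-meagre in $F$, and so it is dense in some non-empty relatively open set $O$. This is (ii).

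Assume that (i) fails. Then, for some $V$ and some compact $K$, the Borel set
\[
Z:=\{(\lambda,x)\in K\times X\mid D_n(\lambda,x,V)\to0\}
\]
has a non-meagre projection. The Jankov--von Neumann theorem \cite[Theorem 18.1]{K} gives a map $\varphi:\pi(Z)\to K$ with $(\varphi(x),x)\in Z$, measurable for the $\sigma$-algebra generated by the analytic sets. Analytic sets have the Baire property, and Baire measurable maps have a continuous restriction to a residual set \cite[Theorems 21.6 and 8.38]{K}. So there is a $G_\delta$-set $G\subset\pi(Z)$, contained and dense in some non-empty open set, such that $\varphi|_G$ is continuous.

The graph $\Gamma:=\{(\varphi(x),x)\mid x\in G\}$ is homeomorphic to $G$, hence Polish, hence a dense $G_\delta$-set in its closure $F$. The set $F$ is spread, because $\pi(O\cap\Gamma)$ is non-empty and open in $G$ whenever $O$ is non-empty and open in $F$. If (ii) held, lower semicontinuity and the Baire theorem would give $\denssup N_\lambda(x,V)\geq\delta$ on a residual subset of some such $O$. This subset would meet $\Gamma\subset Z$, a contradiction.
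\end{proof}

\section{A necessary and sufficient criterion for weighted shifts}

In this section $X$ is a Fr\'echet space with an unconditional basis $(e_n)_{n\geq0}$ and $I$ is a real interval. The functions $w_n:I\to(0,\infty)$, $n\geq1$, are continuous and non-decreasing, and each shift $B_{w(a)}:\sum x_ne_n\mapsto\sum w_{n+1}(a)x_{n+1}e_n$ is an operator on $X$. We take
\[
\Lambda:=I^d,\qquad T(\lambda):=B_{w(\lambda_1)}\times\dots\times B_{w(\lambda_d)}\quad\text{on }X^d.
\]

\begin{notation}
Replacing each seminorm $p$ of $X$ by $\sup_{|\theta_n|\leq1}p(\sum\theta_nx_ne_n)$, we may assume that the $F$-norm is a non-decreasing function of the moduli of the coordinates. On $X^d$ we use the maximum of the $F$-norms. We say that $z\in X^d$ is \textit{dominated} by $u\in X$ if $|z_{i,n}|\leq u_n$ for all $i,n$. A formal series dominated by $u$ converges and has $F$-norm at most $\|u\|$. The order on $\Lambda$ is the coordinatewise one. Finally $W_0:=1$, $W_n:=w_1\cdots w_n$ and, for real $t\geq1$,
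\[
\rho_t(\lambda,\mu):=\max_{1\leq i\leq d}\big|\log W_{\lfloor t\rfloor}(\lambda_i)-\log W_{\lfloor t\rfloor}(\mu_i)\big| .
\]
Since the weights are monotone, the pseudometrics $\rho_t$ increase with $t$.
\end{notation}

By domination, the series defining $T(\lambda)x$ converges uniformly on compact subsets of $\Lambda$, so the family is continuous. The finitely supported vectors show that it has vanishing orbits.

\begin{definition}
A set $E\subset\Lambda$ is \textit{$w$-thin} if there are $c>1$ and a sequence $(\mu_k)_{k\geq1}$ in $\Lambda$ such that each $\lambda\in E$ satisfies $\rho_{c^k}(\lambda,\mu_k)\leq1$ for infinitely many $k$.
\end{definition}

\begin{theorem}\label{thm:shifts}
Suppose that
\begin{itemize}
\item[\textnormal{(i)}] for every $a\in I$ the series $u_a(t):=\sum_{m\geq t}e_m/W_m(a)$ converge;
\item[\textnormal{(ii)}] there is $C>1$ such that $B_{w(b)}^nu_a(n^C)\to0$ for all $a\leq b$ in $I$;
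\item[\textnormal{(iii)}] (only if $d\geq2$) the number $g(a,b):=\inf\{\gamma>1\mid B_{w(b)}^nu_a(\gamma n)\to0\}$ is finite for all $a\leq b$ in $I$, and it tends to $1$ when $a$ and $b$ tend to the same point of $I$.
\end{itemize}
Then, for every $A\subset\Lambda$, assertions \textnormal{(a)} and \textnormal{(b)} of Theorem \ref{thm:rolewicz} hold with ``$w$-thin'' in place of ``thin''.
\end{theorem}

Hypothesis (i) is the convergence assumption of \cite[Theorem 10]{M}. The Lipschitz and divergence assumptions of that theorem imply that compact intervals are $w$-thin. Hypothesis (ii) does not appear there, because the parameters are treated in increasing order. For general sets it cannot be omitted (Example \ref{ex:sharp}).

\begin{idea}
Between the times $2^k$ and $2^{k+1}$, one vector can give a fixed proportion of visits to only boundedly many well separated parameters. This forces $w$-thinness. Conversely, as in \cite{M}, we serve the parameters near $\mu_k$ by a block of approximations with a constant gap. The interval $[N,N^2]$ has room for any fixed multiple of $\log N$ such blocks, and the parameters near $\mu_k$ may be served at any time before $c^k$. We may thus reorder the blocks, and we may devote to one $w$-thin set only an arithmetic progression of these time intervals, which leaves room for the other sets. Indices with bounded gaps are shared out in a similar way in \cite{ChEMM}.
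\end{idea}

We start with necessity, which needs none of (i)--(iii). It rests on the fact that parameters with a common visiting time must be close, which has been used before in non-existence results \cite{BG,BCM,CoEMM}. Recall that $\Delta_k=[2^k,2^{k+1})\cap\N$, and let
\[
V_*:=\{z\in X^d\mid e^{-1/2}<|z_{i,0}|<e^{1/2}\text{ for }1\leq i\leq d\}.
\]

\begin{lemma}\label{lem:nec}
Let $x\in X^d$.
\begin{itemize}
\item[\textnormal{(a)}] For $k,q\geq1$, the set $E(k,q):=\{\lambda\mid\#(N_\lambda(x,V_*)\cap\Delta_k)\geq2^k/q\}$ is covered by $q$ closed $\rho_{2^k}$-balls of radius $1$.
\item[\textnormal{(b)}] If $\denssup N_\lambda(x,V_*)>2/q$, then $\lambda\in E(k,q)$ for infinitely many $k$. The set of all such $\lambda$ is $w$-thin.
\end{itemize}
\end{lemma}

\begin{proof}
Since $(T^n(\lambda)x)_{i,0}=W_n(\lambda_i)x_{i,n}$, any $n\in N_\lambda(x,V_*)\cap N_\mu(x,V_*)\cap\Delta_k$ gives $\rho_{2^k}(\lambda,\mu)\leq\rho_n(\lambda,\mu)\leq1$. So points of $E(k,q)$ at mutual $\rho_{2^k}$-distances greater than $1$ have disjoint sets of visits in $\Delta_k$, and there are at most $q$ of them. A maximal such family gives the centres in (a).

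If $\lambda\notin E(k,q)$ for all large $k$, then $\#(N_\lambda(x,V_*)\cap[0,n])\leq2n/q+O(1)$. This proves the first part of (b). For the second, list the centres for $E(k,q)$ as $\mu_{(k-1)q+1},\dots,\mu_{kq}$, adding arbitrary points if necessary, and take $c=2^{1/q}$.
\end{proof}

\begin{lemma}\label{lem:block}
Assume \textnormal{(i)}, and also \textnormal{(iii)} if $d\geq2$. Let $Q=[a,b]^d\subset\Lambda$, let $y\in X^d$ be finitely supported, and let $\varepsilon,H>0$. There are $\delta,\kappa>0$ such that the following holds for all large integers $N$. Given at most $H\log N$ points $\mu_k\in\Lambda$, there is $z\in X^d$, supported in $[N,N^2]$ and dominated by $\kappa u_a(N)$, such that each $\lambda\in Q$ with $\min_k\rho_{N^2}(\lambda,\mu_k)\leq1$ admits an integer $n'\in[N,N^2]$ with
\[
\#\{N\leq n\leq n'\mid\|T^n(\lambda)z-y\|<\varepsilon\}>\delta(n'+1).
\]
\end{lemma}

\begin{proof}
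Let $y$ be supported in $[0,\nu_0]$ and put $\kappa:=1+\max_{i,\nu}|y_{i,\nu}|W_\nu(b)$. Let $S_m(\mu)$ act on the $i$-th factor by
\[
e_\nu\mapsto\frac{W_\nu(\mu_i)}{W_{m+\nu}(\mu_i)}\,e_{m+\nu}.
\]
Then $T^n(\mu)S_m(\mu)y=S_{m-n}(\mu)y$ for $n\leq m$. The vector $S_m(\mu)y$ is supported in $[m,m+\nu_0]$, and
\begin{equation}\label{eq:dom}
|(S_m(\mu)y)_{i,j}|\leq\kappa/W_j(\mu_i)\leq\kappa/W_j(a)\qquad(\mu\in Q).
\end{equation}
Choose $\eta>0$ with $\|\eta y\|<\varepsilon/3$ and an integer $s>\nu_0$ with $\|\kappa u_a(s)\|<\varepsilon/3$. Put
\[
q:=\lceil2/\eta\rceil^d,\qquad\gamma:=\exp\Big(\frac1{4qH}\Big),\qquad\delta:=\frac{\gamma-1}{2\gamma s}.
\]

The function $\log W_{N^2}$ is continuous and non-decreasing. So each set $\{\lambda\in Q\mid\rho_{N^2}(\lambda,\mu_k)\leq1\}$ is a union of at most $q$ compact boxes of $\rho_{N^2}$-diameter at most $\eta$. Let $\beta_1,\dots,\beta_L\in Q$ be the upper corners of all these boxes. Then $L\leq qH\log N$, so $\gamma^{2L}\leq N^{1/2}$. Each $\lambda$ as in the statement satisfies, for some $l$,
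\begin{equation}\label{eq:corner}
\lambda\leq\beta_l\quad\text{and}\quad\rho_{N^2}(\lambda,\beta_l)\leq\eta .
\end{equation}

We now order the corners and choose starting times $\xi_l$, with $\xi_1:=N$.
\begin{itemize}
\item[-] If $d=1$, we arrange that $\beta_1\leq\dots\leq\beta_L$ and put $\xi_{l+1}:=\gamma^2\xi_l$.
\item[-] If $d\geq2$, by (iii) and compactness we cut $[a,b]$ into finitely many intervals $[a',b']$ with $g(a',b')<\gamma$. This cuts $Q$ into finitely many cells, independently of $N$. We assign each corner to a cell containing it and list the corners cell by cell. Fix $\gamma'>\max(\gamma,g(a,b))$. We put $\xi_{l+1}:=\gamma^2\xi_l$ if $\beta_l$ and $\beta_{l+1}$ are assigned to the same cell, and $\xi_{l+1}:=\gamma'\gamma\xi_l$ otherwise.
\end{itemize}
In both cases $\xi_L=O(N^{3/2})$. Let $F_l:=s\N\cap[\xi_l,\gamma\xi_l]$ and
\[
z:=\sum_{l=1}^L\sum_{m\in F_l}S_m(\beta_l)y .
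\]
The terms have disjoint supports. So $z$ is dominated by $\kappa u_a(N)$, and it is supported in $[N,N^2]$ when $N$ is large.

Let $\lambda$ and $l$ satisfy \eqref{eq:corner}, and let $n\in F_l$. The terms of $z$ with $m<n$ are annihilated by $T^n(\lambda)$, since $s>\nu_0$. The vector $T^n(\lambda)S_n(\beta_l)y$ is obtained by multiplying each $y_{i,\nu}$ by
\[
\prod_{j=\nu+1}^{\nu+n}\frac{w_j(\lambda_i)}{w_j(\beta_{l,i})}\in[e^{-\eta},1],
\]
so it is within $\varepsilon/3$ of $y$.

Consider next the terms with $m>n$ that belong to $F_l$ or, if $d=1$, to any later block. Their corner $\beta$ satisfies $\lambda\leq\beta$. Hence the coordinates of $T^n(\lambda)S_m(\beta)y$ are bounded in modulus by those of $S_{m-n}(\beta)y$. The numbers $m-n$ are distinct positive multiples of $s$. By \eqref{eq:dom}, the total contribution of these terms is dominated by $\kappa u_a(s)$, and so it has $F$-norm less than $\varepsilon/3$.

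If $d\geq2$, the later blocks remain. Those assigned to the cell $\prod_i[a_i',b_i']$ of $\beta_l$ have $m\geq\gamma n$, and the others have $m\geq\gamma'n$. As $\lambda_i\leq b_i'$, their contribution to the $i$-th factor is dominated by
\[
\kappa B_{w(b_i')}^nu_{a_i'}(\gamma n)+\kappa B_{w(b)}^nu_a(\gamma'n).
\]
This has $F$-norm less than $\varepsilon/3$ for all $n\geq N$, when $N$ is large.

Thus $\|T^n(\lambda)z-y\|<\varepsilon$ for all $n\in F_l$. Since $\#F_l\geq(\gamma-1)\xi_l/s-1$, the integer $n':=\lfloor\gamma\xi_l\rfloor$ is suitable for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shifts}]
If $\Com(A)\neq\emptyset$, then $A$ is a countable union of $w$-thin sets by Lemma \ref{lem:nec}. If $A$ is analytic and $\Com(A)$ is not meagre, we apply Theorem \ref{thm:main}(iv) to $V_*$. The compact sets obtained are $w$-thin by the same lemma.

Conversely, let $\mathcal{E}$ be a countable family of $w$-thin sets, each contained in some cube $[a,b]^d\subset\Lambda$. We construct a vector $x$ such that
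\begin{equation}\label{eq:goal}
\inf_{\lambda\in E}\denssup N_\lambda(x,V)>0\quad\text{for all }E\in\mathcal{E}\text{ and all non-empty open }V.
\end{equation}
This will finish the proof. Indeed $\Lambda$ is a countable union of such cubes, and adding a finitely supported vector to $x$ preserves \eqref{eq:goal}; this gives (a). If the sets of $\mathcal{E}$ are compact, their union satisfies Theorem \ref{thm:main}(iv); this gives (b).

Enumerate as $(E_i,y_i,\varepsilon_i)_{i\geq1}$ all triples formed by a set of $\mathcal{E}$, a vector from a countable dense set of finitely supported vectors, and a positive rational number. Let $c_i$ and $(\mu_{i,k})_k$ witness that $E_i$ is $w$-thin. Choose increasing intervals $[a_i,b_i]\subset I$ with $E_i\subset[a_i,b_i]^d$. We may suppose that $C\geq2$ is an integer. Put $N_t:=2^{(2C)^t}$, so that $N_{t+1}=(N_t^2)^C$. Consider the pairwise disjoint sets
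\[
\mathcal{T}_i:=\{t>t_i\mid t\equiv2^{i-1}\bmod2^i\},
\]
where the integers $t_i$ will be chosen large. To $t\in\mathcal{T}_i$ we attach the points $\mu_{i,k}$ with
\begin{equation}\label{eq:window}
N_t^2\leq c_i^k<N_{t+2^i}^2 .
\end{equation}
There are at most $H_i\log N_t$ of them, where $H_i:=2(2C)^{2^i}/\log c_i$. Lemma \ref{lem:block}, applied to $[a_i,b_i]^d$, $y_i$, $\varepsilon_i$ and $H_i$, gives constants $\delta_i,\kappa_i$. If $t_i$ is large, it also gives for each $t\in\mathcal{T}_i$ a vector $z_t$ associated with $N=N_t$ and with these points.

For $b\in I$ with $b\geq b_i$, let
\[
\omega_{i,b}(N):=\max_{0\leq n\leq N}\|\kappa_iB_{w(b)}^nu_{a_i}(N^C)\| .
\]
Then $\omega_{i,b}(N)\to0$ as $N\to\infty$. Indeed, the $n$-th term is at most $\|\kappa_iB_{w(b)}^nu_{a_i}(n^C)\|$, which is small for large $n$ by (ii), and for fixed $n$ it tends to $0$ by continuity. We increase $t_i$ so that $\omega_{i,b_i}(N)\leq2^{-i}$ for $N\geq N_{t_i}^2$, and we define
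\[
x:=\sum_{i\geq1}\sum_{t\in\mathcal{T}_i}z_t .
\]
The $z_t$ have disjoint supports. Hence the $i$-th inner sum is dominated by $\kappa_iu_{a_i}(N_{t_i+1})$, whose $F$-norm is at most $2^{-i}$, and $x$ is well defined.

Fix $j\geq1$ and $\lambda\in E_j$. Let $t\in\mathcal{T}_j$ and $N_t\leq n\leq N_t^2$. The vectors $z_{t'}$ with $t'<t$ are annihilated by $T^n(\lambda)$. The sum of those with $t'>t$ and $t'\in\mathcal{T}_i$ is dominated by $\kappa_iu_{a_i}(N_{\max(t,t_i)+1})$. Therefore
\[
\|T^n(\lambda)(x-z_t)\|\leq\sum_{i\geq1}\omega_{i,b_{\max(i,j)}}\big(N_{\max(t,t_i)}^2\big).
\]
Each term tends to $0$ as $t\to\infty$, and those with $i\geq j$ are at most $2^{-i}$. So the sum is less than $\varepsilon_j$ for large $t$.

Finally, every large $k$ satisfies \eqref{eq:window} with $i=j$ for some $t\in\mathcal{T}_j$, and then $\rho_{N_t^2}\leq\rho_{c_j^k}$. Since $\lambda\in E_j$, the conclusion of Lemma \ref{lem:block} applies to $\lambda$ and $z_t$ for infinitely many $t\in\mathcal{T}_j$. We obtain $\denssup N_\lambda(x,\Ball(y_j,2\varepsilon_j))\geq\delta_j$, which proves \eqref{eq:goal}.
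\end{proof}

\section{Application to multiples of the backward shift}

We first check the hypotheses of Theorem \ref{thm:shifts} for the usual families.

\begin{example}\label{ex:F}
Let $X=l^p$ or $c_0$, $I=(0,\infty)$ and $W_n(a)=e^{aF(n)}$, where $F$ is concave and increasing, $F(0)=0$ and $F(n)/\log n\to\infty$. Then (i) holds. By concavity $F(m)-F(m-n)\leq nF(m)/m$. So for $m\geq\gamma n$ the coefficient of $e_{m-n}$ in $B_{w(b)}^nu_a(\gamma n)$ is at most $e^{-(a-b/\gamma)F(m)}$. Hence $g(a,b)\leq b/a$, which gives (iii) as well as (ii) with $C=2$. Theorem \ref{thm:shifts} applies for every $d$, with $\rho_n(\lambda,\mu)=F(n)\max_i|\lambda_i-\mu_i|$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:rolewicz}]
Take $F(n)=n$ in Example \ref{ex:F} and use the parameters $\log\lambda_i$. The logarithm is bi-Lipschitz on compact intervals of $(1,\infty)$, and a constant factor in the bound $\diam J_k\leq c^{-k}$ is absorbed by a shift of the index $k$. So the notions of thin and $w$-thin set correspond on each compact cube, and the result follows from Theorem \ref{thm:shifts}.
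\end{proof}

In terms of Hausdorff measures $\mathcal{H}^h$, the transition therefore takes place at a logarithmic gauge.

\begin{corollary}
In the setting of Theorem \ref{thm:rolewicz}, let $h_0(r):=1/\log(1/r)$.
\begin{itemize}
\item[\textnormal{(a)}] If $\mathcal{H}^{h_0}(A)=0$, then $\Com(A)$ is dense. It is residual if, in addition, $A$ is $\sigma$-compact.
\item[\textnormal{(b)}] If $\Com(A)\neq\emptyset$, then $\mathcal{H}^h(A)=0$ for every non-decreasing gauge $h$ with $\sum_kh(2^{-k})<\infty$, for instance for $h=h_0^{1+\varepsilon}$, $\varepsilon>0$.
\end{itemize}
\end{corollary}

\begin{proof}
In (a), the set $A$ is covered infinitely often by sets of diameters at most $r_k\in(0,1)$, with $S:=\sum_kh_0(r_k)<\infty$. Ordering the $r_k$ decreasingly we get $kh_0(r_k)\leq S$, that is, $r_k\leq e^{-k/S}$. So $A$ is thin. In (b) we have $\sum_kh(c^{-k})<\infty$ for all $c>1$, so thin sets are $\mathcal{H}^h$-null.
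\end{proof}

Thin sets are relatives of microscopic sets. The counting argument in the next proof is of the kind used for those sets; see for example \cite{CKMW}.

\begin{proof}[Proof of Theorem \ref{thm:meagre}]
For a finite word $\sigma$ of non-negative integers, put $q(\sigma):=1$ if $\sigma$ is empty or ends with $0$. Otherwise let $q(\sigma)$ be one plus the number of zeros in $\sigma$. We build a finitely branching tree of closed intervals $P_\sigma$, level by level, starting from $P_\emptyset:=[2,3]$. Given $P_\sigma$, choose a power of two $k_\sigma\geq2$, larger than all those chosen before, with
\[
2^{-k_\sigma}<\frac{|P_\sigma|}{q(\sigma)k_\sigma}.
\]
Cut $P_\sigma$ into $q(\sigma)k_\sigma$ equal parts. The children $P_{\sigma j}$, $0\leq j<q(\sigma)k_\sigma$, are the closed intervals of length $2^{-k_\sigma}$ centred in these parts. Let $K$ be the resulting Cantor set. We identify its points with the branches of the tree.

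\smallskip
\textit{The set $K$ is a countable union of thin sets.} Let $E_q$ be the set of branches having infinitely many initial words $\sigma$ with $q(\sigma)\leq q$. A branch with infinitely many zeros lies in $E_1$, and along any other branch $q(\sigma)$ is eventually constant. Hence $K=\bigcup_qE_q$. List the children of all words $\sigma$ with $q(\sigma)\leq q$ in the order of increasing $k_\sigma$. The children of $\sigma$ have rank at most $q(k_\sigma+k_\sigma/2+\cdots)\leq2qk_\sigma$ and length $2^{-k_\sigma}$. So $E_q$ is thin, with $c=2^{1/(2q)}$.

\smallskip
\textit{No single $c$ is suitable.} Let $L_\tau$ be the compact set of branches formed by the word $\tau$ followed by non-zero letters only. Let $J_k$ be intervals with $|J_k|\leq c^{-k}$, where $c>1$. Choose an integer $r\geq1$ such that
\[
\sum_{k>rm}c^{-k}\leq2^{-m-2}\qquad(m\geq1).
\]
We claim that if $q(\tau)\geq8r$, then some point of $L_\tau$ lies in only finitely many $J_k$. Indeed, let $q(\sigma)\geq8r$, let $\sigma^-$ be the parent of $\sigma$, and put $n:=q(\sigma)k_\sigma$. An interval $J$ meets at most $n|J|/|P_\sigma|+2$ children of $\sigma$, and $|P_\sigma|=2^{-k_{\sigma^-}}$. So the intervals $J_k$ with $rk_{\sigma^-}<k\leq rk_\sigma$ meet altogether at most
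\[
n/4+2rk_\sigma\leq n/2<n-1
\]
children. Some child $P_{\sigma j}$ with $j\neq0$ thus avoids all of them, and $q(\sigma j)=q(\sigma)$. Iterating from $\sigma=\tau$, we reach a point of $L_\tau$ which lies in no $J_k$ with $k>rk_{\tau^-}$. This proves the claim. Consequently, a set which contains sets $L_\tau$ with arbitrarily large $q(\tau)$ is not thin.

\smallskip
Every non-empty open subset of $K$ contains $L_{\sigma0^j1}$ for some $\sigma$ and all $j\geq1$, so it is not thin. By the Baire theorem, $K$ is not covered by countably many compact thin sets. Theorem \ref{thm:rolewicz} now gives (a).

For (b), let $K':=\{000\cdots\}\cup\bigcup_{j\geq1}L_{0^j1}$. This set is compact and is not thin. It is a countable union of compact thin sets, since $L_{0^j1}\subset E_{j+1}$. So $\Com(K')$ is residual. If $K'$ were $V_*$-uniform, it would be thin by Lemmas \ref{lem:open} and \ref{lem:nec}.
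\end{proof}

Our last example shows that hypothesis (ii) of Theorem \ref{thm:shifts} cannot be removed.

\begin{example}\label{ex:sharp}
Let $X=l^p$, $d=1$, $I=[1,3]$ and
\[
\log W_n(a)=a\log^3(n+1)+n\max(a-2,0).
\]
The weights are bounded, continuous and non-decreasing, and (i) holds. Let $A_1$ be the set of $\lambda\in[1,2]$ such that $\operatorname{dist}(\lambda,2^{-i}\mathbb{Z})\leq2^{-4i}$ for infinitely many $i$. List as $(\mu_k)$ the points of $2^{-i}\mathbb{Z}\cap[1,2]$ for $i=1,2,\dots$ in turn. Those of level $i$ have rank $k\leq2^{i+2}$, and then $2^{-4i}\log^3(2^k+1)=O(2^{-i})$. So $A_1$ is $w$-thin, as is $\{3\}$. Nevertheless $\Com(A_1\cup\{3\})=\emptyset$.

Suppose that $x$ belongs to this set. By Lemma \ref{lem:nec}, each point of $A_1$ lies in infinitely many of the sets $E(k,k)\cap[1,2]$. By the same lemma, each of these sets is contained in a union $G_k$ of at most $k$ intervals of length at most $7k^{-3}$; we take $G_k=\emptyset$ when the set is empty. For infinitely many $n$ we have $\|B_{w(3)}^nx\|\leq1$, hence $|x_m|\leq e^{-n}$ for all $m\geq n$. For such $n$ large, no $\lambda\in[1,2]$ has a visit to $V_*$ between the times $n$ and $\exp(n^{1/4})$. So there are arbitrarily large integers $h$, which we call gaps, such that $G_k=\emptyset$ for $h<k\leq h^{13}$.

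We construct increasing gaps $h_j\geq2$ and nested closed intervals $J_j$ with $|J_j|\geq14h_j^{-13}$, starting from $J_1=[1,2]$. Given $h_j$ and $J_j$, take a very large gap $h=h_{j+1}$. Since $\sum_{k>h_j}|G_k|\leq7h_j^{-13}$, the set $J_j\setminus\bigcup_{h_j<k\leq h}G_k$ has measure at least $|J_j|/2$. It has at most $h^2$ components, so it contains an interval of length $5h^{-3}$. Choose $i$ with $h^{-3}/2<2^{-i}\leq h^{-3}$. That interval contains
\[
J_{j+1}:=[\mu-2^{-4i},\mu+2^{-4i}]\quad\text{for some }\mu\in2^{-i}\mathbb{Z},
\]
and $|J_{j+1}|\geq h^{-12}/8\geq14h^{-13}$. The common point of the intervals $J_j$ belongs to $A_1$ and to no $G_k$ with $k>h_1$, a contradiction.
\end{example}

\section{Weighted densities}

The two characterizations of Section 2 are not tied to the natural density. Let $(\alpha_m)_{m\geq0}$ be positive numbers with $\sum_m\alpha_m=\infty$. In the definitions of $\denssup$, of $\Com(A)$ and of $V$-uniform sets, replace $D_n(\lambda,x,V)$ by
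\[
\frac{1}{\alpha_0+\dots+\alpha_n}\sum_{m\in N_\lambda(x,V)\cap[0,n]}\alpha_m .
\]

\begin{theorem}
With these definitions, Theorems \ref{thm:main} and \ref{thm:general} remain true.
\end{theorem}

\begin{proof}
The new quantity still takes values in $[0,1]$, is a non-decreasing function of $N_\lambda(x,V)\cap[0,n]$, and is lower semicontinuous. Its upper limit is not affected by finitely many visits. In \eqref{eq:finite} the error term becomes $(\alpha_0+\dots+\alpha_{N-1})/(\alpha_0+\dots+\alpha_n)$, which tends to $0$. The proofs used no other property of $D_n$.
\end{proof}

\end{document}
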